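\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\STAB}{\mathrm{STAB}}

\begin{document}

\title{A sharp lower bound for the number of colourings of a perfect graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfect graph with clique number at most $q$ has a proper $q$-colouring. We prove that it has at least
\[
q^{f_1}\Bigl(1-\frac1q\Bigr)^{f_2}\Bigl(1-\frac1{(q-1)^2}\Bigr)^{f_3}\cdots
\]
of them, where $f_k$ is the number of its $k$-cliques and the product is the one that gives the chromatic polynomial of a chordal graph. This contains the bound of Csikv\'ari and Lin for bipartite graphs and Schrijver's bound for edge-colourings. The proof goes through an inequality for the independence polynomial which is also exact on chordal graphs. As another application, we extend the Lower Matching Conjecture to claw-free perfect graphs.
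\end{abstract}

\maketitle

\section{Introduction}

For a graph $G=(V,E)$ and vertex weights $x=(x_v)_{v\in V}$, the independence polynomial is
\[
I(G,x)=\sum_{A\text{ independent}}\ \prod_{v\in A}x_v .
\]
We write $a_k(G)$ for the number of independent sets with $k$ elements, and $P(G,q)$ for the number of proper colourings with $q$ colours. A graph is perfect if the chromatic number of each induced subgraph equals its clique number $\omega$.

\medskip

Bencs \cite{bencs} proved a Christoffel--Darboux type identity that expresses
\begin{equation}\label{MS}
I(G-u,x)I(G-v,x)-I(G,x)I(G-u-v,x)
\end{equation}
as a signed sum over connected induced bipartite subgraphs. It shows that \eqref{MS} has a fixed sign when all induced paths from $u$ to $v$ have the same parity. For bipartite graphs this is the Merrifield--Simmons sign rule. The identity comes from switching two independent sets along the components of their union. Switching arguments of this kind also give lower bounds in counting problems, notably for colourings \cite{CL} and matchings \cite{csikvari} of bipartite graphs. Two basic lower bounds for colourings are the following.

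\begin{Th}[Csikv\'ari and Lin \cite{CL}]\label{K1}
If $G$ is bipartite and $q\ge2$, then
\[
P(G,q)\ge q^{|V|}(1-1/q)^{|E|}.
\]
\end{Th}

\begin{Th}[Schrijver \cite{schrijver}]\label{K2}
A $d$-regular bipartite multigraph on $2n$ vertices has at least $(d!^2/d^d)^n$ proper edge-colourings with $d$ colours.
\end{Th}

These theorems concern two basic classes of perfect graphs, the bipartite graphs and their line graphs. Our purpose is to show that they are cases of one inequality, valid for every perfect graph. The sign rule is not available in this generality. For instance, a $5$-cycle with one chord is perfect, but it has two vertices joined by induced paths of lengths $2$ and $3$, and for this pair \eqref{MS} takes both signs as the weights vary.

We first fix some notation. Cliques are nonempty and need not be maximal. Let $f_k(G)$ be the number of cliques with $k$ vertices, and let $(q)_s=q(q-1)\cdots(q-s+1)$, with $(q)_0=1$. For $1\le k\le q$ put
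\[
\gamma_k(q)=\prod_{j=0}^{k-1}(q-j)^{(-1)^{k-1-j}\binom{k-1}{j}} .
\]
Thus $\gamma_1=q$, $\gamma_2=1-1/q$ and $\gamma_3=1-1/(q-1)^2$. The number $\log\gamma_k(q)$ is the $k$th forward difference of $s\mapsto\log(q)_s$ at $0$, so
\begin{equation}\label{newton}
(q)_s=\prod_{k=1}^{s}\gamma_k(q)^{\binom sk}\qquad(0\le s\le q).
\end{equation}
Our main result is the following.

\begin{Th}\label{T1}
Let $G$ be a perfect graph and let $q\ge\omega(G)$ be an integer. Then
\[
P(G,q)\ \ge\ \prod_{k=1}^{\omega(G)}\gamma_k(q)^{f_k(G)} .
\]
\end{Th}

The right hand side is positive, so a graph is perfect if and only if all its induced subgraphs satisfy these inequalities. Odd cycles of length at least five violate the inequality for every $q\ge2$. For a chordal graph the right hand side is a known formula for the chromatic polynomial, see \cite{SS}. So the theorem says that a perfect graph has at least as many colourings as a chordal graph with the same clique counts would have.

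Here is a weaker form with a probabilistic meaning. Colour the vertices of a perfect graph independently and uniformly. Then the probability that all maximal cliques are properly coloured is at least the product of the individual probabilities.

\begin{Cor}\label{C1}
Let $G$ be a perfect graph on $n$ vertices and let $q\ge\omega(G)$. Then
\[
\frac{P(G,q)}{q^n}\ \ge\prod_{K\text{ maximal clique}}\frac{(q)_{|K|}}{q^{|K|}} .
\]
In particular, if each vertex lies in at most $r$ maximal cliques, then $P(G,q)\ge(q/e^r)^n$.
\end{Cor}

Following Lov\'asz \cite{lovasz}, call a hypergraph normal if each subfamily of its edges has chromatic index equal to its maximum degree. Repeated edges are allowed. Bipartite multigraphs are normal, and so are all balanced hypergraphs.

\begin{Cor}\label{C2}
A normal hypergraph with $m$ edges and with degrees $d(v)\le q$ has at least
\[
q^{m}\prod_v\frac{(q)_{d(v)}}{q^{d(v)}}
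\]
proper edge-colourings with $q$ colours.
\end{Cor}

Theorem~\ref{K1} is the case $\omega\le2$ of Theorem~\ref{T1}, and Theorem~\ref{K2} is a case of Corollary~\ref{C2}. For $K_{n,n}$ the latter gives the classical lower bound $n!^{2n}/n^{n^2}$ for the number of Latin squares.

\medskip

Theorem~\ref{T1} rests on an inequality for independent sets. For $p\in\R^V$ write $p(K)=\sum_{v\in K}p_v$, and let
\[
Q(G)=\{p\in\R^V:\ p\ge0,\ \ p(K)\le1\text{ for every clique }K\}.
\]
Let $\eta(t)=-t\log t$, with $\eta(0)=0$. For $p\in Q(G)$ and a clique $K$ put
\[
H_K(p)=\eta\bigl(1-p(K)\bigr)+\sum_{v\in K}\eta(p_v),
\]
and put $H_\emptyset=0$. If a random independent set contains each vertex $v$ with probability $p_v$, then $H_K(p)$ is the entropy of its intersection with $K$. We combine these entropies by inclusion--exclusion:
\begin{equation}\label{Phi}
\Phi_G(p)=\sum_{L\text{ clique}}D_L(p),\qquad\text{where}\qquad
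D_L=\sum_{K\subseteq L}(-1)^{|L\setminus K|}H_K .
\end{equation}
This is the approximate entropy of Kikuchi's cluster variation method \cite{kikuchi}, with the cliques as clusters. For hard-core lattice gases it appears in the fundamental measure theory of Lafuente and Cuesta \cite{LC}.

\begin{Th}\label{T2}
A graph $G$ is perfect if and only if
\[
I(G,x)\ \ge\ \max_{p\in Q(G)}\ e^{\Phi_G(p)}\prod_{v\in V}x_v^{p_v}
\]
for all positive weights $x$.
\end{Th}

For bipartite graphs, and for line graphs of simple bipartite graphs, $\Phi_G$ reduces to the Bethe entropy, and the inequality is known. In the first case it follows from Ruozzi's theorem on log-supermodular models \cite{ruozzi}. In the second it is the monomer--dimer form of Gurvits's inequality for the permanent \cite{gurvits}; see \cite{csikvari,lelarge}, and \cite{SV} for an approach through stable polynomials. Our proof uses neither log-supermodularity nor stability. In general cliques overlap in more than one vertex, and the signed terms of \eqref{Phi} are what keeps the bound exact on chordal graphs.

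\begin{Th}\label{T3}
Let $G$ be a perfect graph. If $G$ is chordal, then equality holds in Theorem~\ref{T1} for all $q\ge\omega(G)$, and in Theorem~\ref{T2} for all positive $x$. If $G$ is not chordal, then the first inequality is strict for all $q>\omega(G)$, and the second is strict for all positive $x$.
\end{Th}

Chudnovsky and Seymour \cite{CS} proved that $\sum_ka_k(G)z^k$ is real-rooted when $G$ is claw-free, and \cite{bencs} derives this from the Christoffel--Darboux identities. Real-rootedness lets us pass from Theorem~\ref{T2} to individual coefficients. We use the convention $0^0=1$.

\begin{Th}\label{T4}
Let $G$ be a claw-free perfect graph with independence number $\alpha\ge1$. Let $p\in Q(G)$, and suppose that $k=p(V)$ is an integer. Then $k\le\alpha$ and
\[
a_k(G)\ \ge\ \binom{\alpha}{k}\Bigl(\frac k\alpha\Bigr)^{k}\Bigl(1-\frac k\alpha\Bigr)^{\alpha-k}e^{\Phi_G(p)} .
\]
\end{Th}

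For line graphs of regular bipartite graphs this gives the Lower Matching Conjecture of Friedland, Krop and Markstr\"om \cite{FKM}, which was proved by Csikv\'ari \cite{csikvari}.

The main step of the proofs compares $\Phi_G(p)$ with the largest entropy of a random independent set with marginals $p$. We take a point where their difference is smallest and test both Hessians against a covariance matrix. One test returns the dimension of the face of $Q(G)$ containing the point. The other returns the number of variables minus the number of equations of that face. This forces the minimum to a vertex of $Q(G)$, where perfection applies.

The relation between the Hessian of the entropy and the covariance is standard, see for example \cite{BE}. We also recall, but have not been able to check, that entropy is compared with face dimension in recent work of OpenAI on the perfect matching polytope, and we claim no priority for that device. Removing one colour class at a time is the method of \cite{schrijver}, and the use of Hoeffding's inequality in Theorem~\ref{T4} follows \cite{csikvari}.

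Section~2 contains the proofs of Theorems~\ref{T1} and~\ref{T2} and of the corollaries. Theorem~\ref{T3} is proved in Section~3, and Theorem~\ref{T4} in Section~4.

\section{Proof of the lower bounds}

We identify a set of vertices with its indicator vector. Let $\STAB(G)$ be the convex hull of the independent sets. The one result on perfect graphs that we need is the theorem of Lov\'asz, Fulkerson and Chv\'atal (see \cite{lovasz,chvatal}):
\begin{equation}\label{polytope}
G\text{ is perfect if and only if }\STAB(G)=Q(G).
\end{equation}

For $p\in\STAB(G)$, let $S(p)$ be the maximum of the Shannon entropy $\mathsf H(X)$ over random independent sets $X$ with $\E X=p$. If $p$ lies in a face $F$ of $\STAB(G)$ or of $Q(G)$, then any such $X$ lies in $F$ with probability one, so $X-p$ is parallel to $F$. If a function $g$ is smooth on the relative interior of $F$ and $y$ is parallel to $F$, we write $g''(p)[y]$ for the second derivative of $t\mapsto g(p+ty)$ at $t=0$.

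\begin{Lem}\label{L1}
The function $S$ is lower semicontinuous on $\STAB(G)$, and it is smooth on the relative interior of each face $F$. Let $p$ lie in this relative interior, and let $X$ attain $S(p)$. Then the covariance matrix $C(p)$ of $X$ depends smoothly on $p$, it is positive definite on the vectors parallel to $F$, and
\[
\E\,S''(p)[X-p]=-\dim F .
\]
\end{Lem}

\begin{proof}
The function $S$ is nonnegative, and it is concave because entropy is concave. Let $p^{(j)}\to p$ in $\STAB(G)$, and let $0<\delta<1$. For large $j$ the point $p+(p^{(j)}-p)/\delta$ satisfies each of the finitely many inequalities defining $\STAB(G)$, whether or not it is tight at $p$. Concavity then gives $S(p^{(j)})\ge(1-\delta)S(p)$. Hence $S$ is lower semicontinuous.

Let $T$ be the space of vectors parallel to $F$, and let $\mathcal X$ be the set of independent sets lying in $F$. For $\theta\in T$ put
\[
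\Lambda(\theta)=\log\sum_{z\in\mathcal X}e^{\langle\theta,z\rangle},\qquad
\mu_\theta(z)=e^{\langle\theta,z\rangle-\Lambda(\theta)}\quad(z\in\mathcal X).
\]
The Hessian of $\Lambda$ is the covariance of $\mu_\theta$. It is positive definite on $T$, since $\mathcal X$ affinely spans $F$. As $p$ is in the relative interior of $F$, the function $\Lambda(\theta)-\langle\theta,p\rangle$ tends to infinity as $|\theta|\to\infty$ in $T$. So it has a unique minimizer $\theta(p)$. The mean of $\mu_{\theta(p)}$ differs from $p$ by a vector that lies in $T$ and is orthogonal to $T$, so this mean is $p$.

Any distribution $\nu$ on $\mathcal X$ with mean $p$ has entropy
\[
\Lambda(\theta(p))-\langle\theta(p),p\rangle-\sum_z\nu(z)\log\frac{\nu(z)}{\mu_{\theta(p)}(z)} .
\]
The last sum is positive unless $\nu=\mu_{\theta(p)}$. Therefore $X$ has law $\mu_{\theta(p)}$, and $S(p)=\Lambda(\theta(p))-\langle\theta(p),p\rangle$. By the inverse function theorem $\theta(p)$ is smooth, with derivative $C^{-1}$, where $C=C(p)$ is viewed as an operator on $T$. The gradient of $S$ along $F$ is $-\theta(p)$, so $S''(p)[y]=-\langle y,C^{-1}y\rangle$. It follows that
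\[
\E\,S''(p)[X-p]=-\operatorname{tr}(C^{-1}C)=-\dim F. \qedhere
\]
\end{proof}

To make the same computation for $\Phi_G$, we collect the terms of \eqref{Phi}:
\[
\Phi_G=\sum_{K\text{ clique}}c_KH_K,\qquad
c_K=\sum_{\substack{L\text{ clique}\\ L\supseteq K}}(-1)^{|L\setminus K|}.
\]
The coefficients $c_K$ can have either sign. We use only that, for every clique $M$,
\begin{equation}\label{mobius}
\sum_{K\supseteq M}c_K=\sum_{L\supseteq M}\ \sum_{M\subseteq K\subseteq L}(-1)^{|L\setminus K|}=1 .
\end{equation}
Indeed, the inner sum vanishes unless $L=M$.

\begin{Lem}\label{L2}
Let $p$ lie in the relative interior of a face $F$ of $Q(G)$, and let $X$ be a random independent set with mean $p$. Let $U=\{v:p_v>0\}$, and let $\tau$ be the number of cliques $M\subseteq U$ with $p(M)=1$. Then $\Phi_G$ is smooth on the relative interior of $F$, and
\[
\E\,\Phi_G''(p)[X-p]=-(|U|-\tau)\ \ge\ -\dim F .
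\]
\end{Lem}

\begin{proof}
The function $\Phi_G$ is a linear combination of terms $\eta(\ell(p))$, where $\ell(p)$ is $p_v$ or $1-p(K)$. Each such $\ell$ is affine and nonnegative on $F$. So it is either zero on all of $F$ or positive on its relative interior. This proves smoothness.

A term with $\ell(p)=0$ has second derivative zero along $F$. If $\ell(p)=r>0$, then $\ell(X)$ takes only the values $0$ and $1$ and has mean $r$. Since $\eta''(r)=-1/r$, we get
\[
\E\,(\eta\circ\ell)''(p)[X-p]=-\frac{r(1-r)}{r}=r-1 .
\]
Call a clique $K$ tight if $p(K)=1$, and let $\epsilon_K$ be $1$ if $K$ is tight and $0$ otherwise. The $|K|+1$ numbers $\ell(p)$ occurring in $H_K$ add up to $1$, and exactly $|K\cap U|+1-\epsilon_K$ of them are positive. Hence
\begin{equation}\label{oneclique}
\E\,H_K''(p)[X-p]=-|K\cap U|+\epsilon_K .
\end{equation}

We multiply \eqref{oneclique} by $c_K$ and sum over $K$. By \eqref{mobius}, applied to the single vertices of $U$, we have $\sum_Kc_K|K\cap U|=|U|$. A tight clique $K$ contains exactly one tight clique $M\subseteq U$, namely $K\cap U$, while a clique that is not tight contains none. So \eqref{mobius} also gives
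\[
\sum_Kc_K\epsilon_K=\sum_{\substack{M\subseteq U\\ M\text{ tight}}}\ \sum_{K\supseteq M}c_K=\tau .
\]
This proves the equality in the lemma.

The affine hull of $F$ is defined by those inequalities of $Q(G)$ that are equalities at $p$. These say that the coordinates outside $U$ vanish, and that the remaining $|U|$ coordinates satisfy $\tau$ linear equations. Thus $\dim F\ge|U|-\tau$.
\end{proof}

\begin{Prop}\label{P1}
If $G$ is perfect, then $S(p)\ge\Phi_G(p)$ for every $p\in Q(G)$.
\end{Prop}

\begin{proof}
By \eqref{polytope}, the polytopes in Lemmas~\ref{L1} and~\ref{L2} coincide. Fix $\varepsilon>0$, and consider on $Q(G)$ the function
\[
g(p)=S(p)-\Phi_G(p)+\varepsilon\sum_{v\in V}p_v(1-p_v).
\]
It is lower semicontinuous, so it attains its minimum at some point $p$. Let $F$ be the face whose relative interior contains $p$, and let $X$ attain $S(p)$.

Suppose that $\dim F>0$. Then $X$ is not constant. Minimality gives $g''(p)[y]\ge0$ for all $y$ parallel to $F$. But the two lemmas give
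\[
\E\,g''(p)[X-p]\le-\dim F+\dim F-2\varepsilon\,\E|X-p|^2<0,
\]
a contradiction.

Hence $p$ is a vertex of $Q(G)=\STAB(G)$, that is, an independent set. At such a point $S$ and all the $H_K$ vanish, so $g(p)=0$. Thus $g\ge0$ on $Q(G)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We construct a random colouring, one colour class at a time. Start with $R_q=V$. Suppose that $1\le k\le q$, and that the set $R_k$ of uncoloured vertices contains no clique with more than $k$ vertices. Then the vector $p^{(k)}=\one_{R_k}/k$ lies in $Q(G)=\STAB(G)$. Conditionally on all earlier choices, let $X_k$ be a random independent set with mean $p^{(k)}$ and entropy $S(p^{(k)})$. Then $X_k\subseteq R_k$. Give its vertices the colour $k$, and put $R_{k-1}=R_k\setminus X_k$.

A clique with $s$ vertices in $R_k$ contains at most one vertex of $X_k$, so it meets $X_k$ with conditional probability exactly $s/k$. In particular, $X_k$ meets every $k$-clique of $R_k$. Thus $R_{k-1}$ contains no clique with more than $k-1$ vertices, and the construction continues. It ends with $R_0=\emptyset$, so $(X_q,\dots,X_1)$ is a proper $q$-colouring of $G$.

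The entropy of this colouring is at most $\log P(G,q)$. The chain rule and Proposition~\ref{P1} therefore give
\begin{equation}\label{chain}
\log P(G,q)\ \ge\ \sum_{k=1}^q\E\,S(p^{(k)})\ \ge\ \sum_Kc_K\sum_{k=1}^q\E\,H_K(p^{(k)}).
\end{equation}

Since the $c_K$ have both signs, we need the exact value of the inner sum. Fix a clique $K$, and let $s_k=|K\cap R_k|$. Condition on the choices made before $X_k$, and write $s=s_k$. With probability $s/k$ we have $s_{k-1}=s-1$, and otherwise $s_{k-1}=s$. In these two cases the ratio $(k)_{s_k}/(k-1)_{s_{k-1}}$ equals $k$ and $k/(k-s)$, respectively. The conditional expectation of its logarithm is therefore
\[
\frac sk\log k+\eta\Bigl(1-\frac sk\Bigr)=H_K(p^{(k)}).
\]
As $s_q=|K|$ and $s_0=0$, the sum telescopes:
\[
\sum_{k=1}^q\E\,H_K(p^{(k)})=\E\sum_{k=1}^q\log\frac{(k)_{s_k}}{(k-1)_{s_{k-1}}}=\log(q)_{|K|}.
\]
Substituting this in \eqref{chain}, we obtain
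\[
\log P(G,q)\ge\sum_{L\text{ clique}}\ \sum_{K\subseteq L}(-1)^{|L\setminus K|}\log(q)_{|K|}
=\sum_{L\text{ clique}}\log\gamma_{|L|}(q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C1} and~\ref{C2}]
For $2\le k\le q$, the number $\log\gamma_k(q)$ is the $(k-1)$st forward difference of $t\mapsto\log(q-t)$ at $0$. All derivatives of positive order of this function are negative for $t<q$, so $\gamma_k(q)<1$.

Let $K_1,\dots,K_h$ be cliques of $G$ such that every clique with at least two vertices lies in some $K_i$. By \eqref{newton} and Theorem~\ref{T1},
\begin{equation}\label{cover}
\prod_{i=1}^h\frac{(q)_{|K_i|}}{q^{|K_i|}}
=\prod_{i=1}^h\ \prod_{\substack{L\subseteq K_i\\|L|\ge2}}\gamma_{|L|}(q)
\le\prod_{\substack{L\text{ clique}\\|L|\ge2}}\gamma_{|L|}(q)\le\frac{P(G,q)}{q^{|V|}} .
\end{equation}
Taking the maximal cliques gives the first assertion of Corollary~\ref{C1}. The second follows because $(q)_s\ge(q!)^{s/q}\ge(q/e)^s$ and $\sum_i|K_i|\le rn$.

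Now let $G$ be the line graph of a normal hypergraph. A family of $s$ pairwise intersecting edges has chromatic index $s$, so by normality these edges have a common vertex. Thus every clique of $G$ lies in the star of a vertex. Normality also shows that $G$ is perfect. Corollary~\ref{C2} is \eqref{cover} for the family of nonempty stars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Gibbs' variational principle says that
\begin{equation}\label{gibbs}
\log I(G,x)\ge\mathsf H(X)+\sum_{v\in V}(\E X_v)\log x_v
\end{equation}
for every random independent set $X$. Equality holds exactly when $X$ has the hard-core distribution, in which $A$ has probability $\prod_{v\in A}x_v/I(G,x)$. If $G$ is perfect and $p\in Q(G)$, we take an $X$ attaining $S(p)$ and apply Proposition~\ref{P1}. This proves the inequality.

If $G$ is not perfect, then by \eqref{polytope} there is a point $p\in Q(G)\setminus\STAB(G)$. Choose $w\in\R^V$ and $b<\langle w,p\rangle$ such that $w(A)\le b$ for every independent set $A$. For $x_v=e^{tw_v}$ with $t>0$ we have
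\[
I(G,x)\le2^{|V|}e^{tb},\qquad\text{while}\qquad
e^{\Phi_G(p)}\prod_vx_v^{p_v}=e^{\Phi_G(p)+t\langle w,p\rangle}.
\]
So the inequality fails for large $t$.
\end{proof}

\section{Chordal graphs}

We now prove Theorem~\ref{T3}. Suppose first that $G$ is chordal and has at least one vertex. Then it has a vertex $v$ whose closed neighbourhood $N[v]=N(v)\cup\{v\}$ is a clique. The cliques containing $v$ are the subsets of $N[v]$ that are not subsets of $N(v)$. Let $d=|N(v)|$. By \eqref{newton}, these cliques contribute the factor $(q)_{d+1}/(q)_d=q-d$ to the product in Theorem~\ref{T1}. Since $P(G,q)=(q-d)P(G-v,q)$, equality follows by induction on $|V|$.

Similarly, M\"obius inversion gives $\sum_{L\subseteq K}D_L=H_K$, and so
\[
\Phi_G-\Phi_{G-v}=H_{N[v]}-H_{N(v)} .
\]
If $X$ is a random independent set with mean $p$, then
\[
\mathsf H(X)\le\mathsf H(X\setminus\{v\})+\mathsf H\bigl(X_v\mid X\cap N(v)\bigr)
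=\mathsf H(X\setminus\{v\})+H_{N[v]}(p)-H_{N(v)}(p).
\]
Induction gives $S\le\Phi_G$. Applying \eqref{gibbs} to the hard-core distribution, we obtain equality in Theorem~\ref{T2}.

\medskip

Now suppose that $G$ is perfect but not chordal, and let $\Gamma=S-\Phi_G\ge0$. We claim that $\Gamma$ is positive throughout the interior of $Q(G)$.

The graph has an induced cycle of length at least four. Its length is even, say $2s$, because $G$ is perfect. Let $p$ be $1/2$ on this cycle and $0$ elsewhere. The two alternating sets of the cycle show that $S(p)\ge\log2$. The term $D_L(p)$ vanishes whenever $L$ contains a vertex with $p_v=0$. Each vertex of the cycle contributes $\log2$ to $\Phi_G(p)$, and each of its $2s$ edges contributes $-\log2$. Hence $\Phi_G(p)=0$ and $\Gamma(p)>0$. By lower semicontinuity, $\Gamma$ is positive at some interior point of $Q(G)$.

In the interior we have $U=V$ and $\tau=0$ in Lemma~\ref{L2}. Lemmas~\ref{L1} and~\ref{L2} therefore give
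\[
\sum_{u,v\in V}C_{uv}(p)\,\frac{\partial^2\Gamma}{\partial p_u\partial p_v}(p)=0 .
\]
The matrix $C(p)$ is continuous and positive definite, so this equation is locally uniformly elliptic. By Hopf's strong maximum principle \cite[Theorem~3.5]{GT}, a solution on a connected open set that attains its minimum is constant. So $\Gamma$ has no zero in the interior, as claimed.

If $q>\omega(G)$, then $p^{(q)}=\one_V/q$ is an interior point, and the second inequality of \eqref{chain} is strict. Finally, suppose that equality holds in Theorem~\ref{T2} for a positive $x$, with the maximum attained at $p$. Then $\Gamma(p)=0$, and an $X$ attaining $S(p)$ gives equality in \eqref{gibbs}. So $p$ is the mean of the hard-core distribution. This distribution gives positive probability to every independent set, so $p$ is an interior point. This contradicts the claim, and Theorem~\ref{T3} is proved.

\section{Claw-free graphs}

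We finish with Theorem~\ref{T4}. Since $p\in\STAB(G)$, we have $k\le\alpha$. Give all vertices the same weight $z>0$. Theorem~\ref{T2} says that
\begin{equation}\label{uni}
I(G,z)=\sum_{j=0}^{\alpha}a_j(G)z^j\ \ge\ z^ke^{\Phi_G(p)} .
\end{equation}
The cases $k=0$ and $k=\alpha$ follow by letting $z\to0$ and $z\to\infty$. So assume that $0<k<\alpha$.

Let $Y$ be the size of a hard-core independent set with weight $z$. Its mean tends to $0$ as $z\to0$ and to $\alpha$ as $z\to\infty$, so we can choose $z$ with $\E Y=k$. By the Chudnovsky--Seymour theorem, all $\alpha$ roots of $I(G,z)$ are real, and hence negative. Factoring the polynomial shows that $Y$ is distributed as a sum of $\alpha$ independent Bernoulli variables. Hoeffding \cite[Theorem~5]{hoeffding} proved that if such a sum has an integer mean $k$, then it equals $k$ with at least the probability that a binomial variable with parameters $\alpha$ and $k/\alpha$ does. Thus
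\[
\frac{a_k(G)z^k}{I(G,z)}\ \ge\ \binom{\alpha}{k}\Bigl(\frac k\alpha\Bigr)^{k}\Bigl(1-\frac k\alpha\Bigr)^{\alpha-k}.
\]
Together with \eqref{uni}, this proves Theorem~\ref{T4}.

\medskip

To recover the Lower Matching Conjecture, let $G$ be the line graph of a simple $d$-regular bipartite graph on $2n$ vertices, so that $\alpha=n$. Let $1\le k\le n$ and $t=k/n$, and let $p$ be the constant vector $t/d$. Every vertex of $G$ lies in two stars, and every larger clique lies in exactly one. So $\Phi_G$ is the sum of $H_K$ over the $2n$ stars minus the sum of $H_{\{e\}}$ over the $nd$ vertices of $G$. This gives
\[
e^{\Phi_G(p)}=(d/t)^k(1-t)^{-2(n-k)}(1-t/d)^{nd-k}.
\]
The number $\beta=\binom nkt^k(1-t)^{n-k}$ is at most $1$. Hence the number of matchings with $k$ edges is at least
\[
\beta\,e^{\Phi_G(p)}\ \ge\ \beta^2e^{\Phi_G(p)}=\binom nk^2(dt)^k\Bigl(1-\frac td\Bigr)^{nd-k},
\]
which is the bound conjectured in \cite{FKM}.

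\end{document}
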